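\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,booktabs,enumitem,tikz}
\usetikzlibrary{decorations.pathmorphing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\steps}{\twoheadrightarrow}
\newcommand{\lsteps}{\twoheadleftarrow}
\newcommand{\hor}{\rightsquigarrow}
\newcommand{\hori}{\mathrel{\reflectbox{$\rightsquigarrow$}}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\DCR}{\mathit{DCR}}
\newcommand{\DC}{\mathit{DC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
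\newcommand{\cS}{\mathcal{S}}

\title{The Label Hierarchies of Decreasing Diagrams:\\ Cofinality, Choice and Commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decreasing diagrams establish confluence and commutation by labelling rewrite steps with ordinals. Endrullis, Klop and Overbeek proved that two labels suffice for confluence of systems with the cofinality property, and that for commutation the number of labels yields a strict hierarchy up to $\omega$. Endrullis, Ivanov and van Raamsdonk recently proved that three labels suffice for all confluent systems. We determine what these collapses depend on, and we determine the whole hierarchy for commutation.

First, the two-label theorem has a converse: a connected confluent system has the cofinality property if and only if two labels suffice for all its refinements.

Secondly, the two-label theorem, the three-label theorem, and the completeness of decreasing diagrams with arbitrary labels are each equivalent to the Axiom of Choice. If choice fails, the confluence hierarchy is strict at least up to $\omega\cdot2$, and the optimal bound in the two-label theorem for connected systems becomes $\omega$.

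Thirdly, the commutation hierarchy is strict at every ordinal. For each infinite cardinal $\kappa$, the numbers of labels needed by systems of size at most $\kappa$ are exactly the ordinals below $\kappa^+$. This solves two open problems of Endrullis, Klop and Overbeek.
\end{abstract}

\section{Introduction}

A relation $\to$ is \emph{confluent} if any two reducts of an object have a common reduct. More generally, $\to$ \emph{commutes} with a second relation $\hor$ if
\[
  \forall abc.\;\big(a \hor^* b \;\wedge\; a \to^* c \;\Rightarrow\; \exists d.\; b \to^* d \;\wedge\; c \hor^* d\big)\;.
\]
Van Oostrom's decreasing diagrams~\cite{vO94a}, which have a precursor in the work of de Bruijn~\cite{dB78}, reduce both properties to a condition on one-step peaks. The steps are labelled with ordinals, and each peak has to be joined by steps whose labels are suitably small.

Write $\DCR_\alpha$ for the class of systems that can be proved confluent in this way with labels below $\alpha$, and $\DC_\alpha$ for the corresponding class for commutation. This gives two hierarchies:
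\[
  \DCR_1 \subseteq \DCR_2 \subseteq \cdots \subseteq \DCR_\omega \subseteq \cdots
  \qquad\qquad
  \DC_1 \subseteq \DC_2 \subseteq \cdots \subseteq \DC_\omega \subseteq \cdots
\]
Endrullis, Klop and Overbeek~\cite{EKO20} introduced them as candidate measures of complexity. Their main theorem places every system with the cofinality property, hence every countable confluent system, in $\DCR_2$. Ivanov~\cite{Iva25} showed that confluent systems of cardinality $\aleph_1$ lie in $\DCR_3$, but not always in $\DCR_2$. Endrullis, Ivanov and van Raamsdonk~\cite{EIR26} then proved in ZFC that every confluent system lies in $\DCR_3$. This answered Problem~56 of the RTA list~\cite{RTA}, and refuted van Oostrom's conjecture that the technique is incomplete~\cite[Conjecture~2.3.31]{vO94b}.

Less is known about commutation. Here the technique is incomplete~\cite{EK13}, and the hierarchy is strict up to $\omega$~\cite{EKO20}. We are not aware of any results on the levels above $\omega$.

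Three questions remain:
\begin{enumerate}[label=(\arabic*)]
  \item Is the cofinality property the right hypothesis for two labels?
  \item Both collapse theorems for confluence are proved with the Axiom of Choice (AC). Can it be removed or weakened?
  \item Which inclusions $\DC_\alpha \subseteq \DC_\beta$ are strict for $\omega \le \alpha < \beta$?
\end{enumerate}
The third is posed as an open problem in~\cite[Section~6]{EKO20}.

\subsection*{Contribution and outline}

In Section~\ref{sec:two} we turn the two-label theorem into an equivalence. Every connected confluent system without the cofinality property has a refinement that needs a third label (Theorem~\ref{thm:converse}). So the phenomenon discovered by Ivanov occurs as soon as the cofinality property fails.

In Section~\ref{sec:choice} we show that choice cannot be weakened at all. Over ZF, the theorems of~\cite{EKO20} and~\cite{EIR26} are both equivalent to AC, and so is the statement that every confluent system has some decreasing labelling (Theorem~\ref{thm:ac}). Thus van Oostrom's conjecture is equivalent to the failure of choice. In that case there is a proper hierarchy for confluence, of length at least $\omega\cdot2$.

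In Section~\ref{sec:commutation} we answer the third question: all inclusions are strict. For every ordinal $\alpha$ we construct a commuting system that needs exactly $\alpha$ labels (Theorem~\ref{thm:dc}). For infinite $\alpha$ its cardinality is $|\alpha|$, which is the least possible. In particular, for countable systems the hierarchy has length exactly $\omega_1$.

\section{Preliminaries}

We work in ZF, and mark with (AC) the statements that use choice. We use the fact that AC holds if and only if every set can be well-ordered; see~\cite{Jec73}.

An \emph{abstract rewrite system (ARS)} $\cA=(A,\to)$ is a non-empty set of \emph{objects} with a binary relation, whose elements are the \emph{steps}. We write $\to^\equiv$ for the reflexive closure, and $\to^*$ or $\steps$ for the reflexive transitive closure. If $a\steps b$, then $b$ is a \emph{reduct} of $a$. The ARS is \emph{connected} if $a\leftrightarrow^* b$ for all objects $a,b$. It is connected and confluent precisely if any two objects have a common reduct.

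\begin{definition}[Cofinality]
A set $C\subseteq A$ is \emph{cofinal} if every object has a reduct in $C$. A finite or infinite reduction is \emph{cofinal} if the set of its objects is. An ARS has the \emph{cofinality property} if from every object $a$ there is a reduction that is cofinal in the restriction of the ARS to the reducts of $a$.
\end{definition}

The cofinality property implies confluence. The following facts are standard and go back to Klop~\cite{Klo80}.

\begin{lemma}\label{lem:cofinal}
Let $\cA$ be connected and confluent.
\begin{enumerate}
  \item $\cA$ has the cofinality property if and only if it has a cofinal reduction.
  \item \textup{(AC)} If $\cA$ has a countable cofinal set, then it has a cofinal reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A reduction that is cofinal among the reducts of $a$ is cofinal in $\cA$, since every object has a common reduct with $a$. Conversely, from any object we can reduce to a given cofinal reduction and then follow it.
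(ii) Enumerate the set as $c_0,c_1,\ldots$. At stage $n$, extend the reduction built so far to a common reduct of its end and $c_n$.
\end{proof}

A \emph{labelling} assigns an ordinal to every step. Subscripts on arrows refer to labels.

\begin{definition}[Decreasing reduction]
A labelled reduction is \emph{$(\alpha,\beta)$-decreasing} if it has the form
\[
  \to^*_{<\alpha}\;\cdot\;\to^\equiv_{\beta}\;\cdot\;\to^*_{<\max(\alpha,\beta)}\;.
\]
We call these three parts the \emph{head}, the \emph{middle} and the \emph{tail}.
\end{definition}

Two consequences will be used repeatedly. In an $(\alpha,\beta)$-decreasing reduction:
\begin{enumerate}[label=(D\arabic*)]
  \item\label{D1} every label is $<\alpha$ or $\le\beta$;
  \item\label{D2} every label is $\le\max(\alpha,\beta)$, with equality for at most one step.
\end{enumerate}

\begin{definition}[Decreasing Church--Rosser]
A labelling of an ARS is \emph{decreasing} if every peak $b\leftarrow_\alpha a\to_\beta c$ has a valley $b\steps d\lsteps c$ in which the reduction from $b$ is $(\alpha,\beta)$-decreasing and the reduction from $c$ is $(\beta,\alpha)$-decreasing. The ARS is $\DCR_\gamma$ if it has a decreasing labelling with all labels below $\gamma$. It is $\DCR$ if it is $\DCR_\gamma$ for some $\gamma$.
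\end{definition}

\begin{definition}[Decreasing commuting]
Consider a system $(A,\to,\hor)$ with two relations, whose steps are labelled separately. The labelling is \emph{decreasing} if every peak $b\hori_\alpha a\to_\beta c$ has a valley consisting of an $(\alpha,\beta)$-decreasing reduction $b\to^*d$ and a $(\beta,\alpha)$-decreasing reduction $c\hor^*d$. The classes $\DC_\gamma$ and $\DC$ are defined in the same way as $\DCR_\gamma$ and $\DCR$.
\end{definition}

A system \emph{needs exactly $\gamma$ labels} if $\gamma$ is the least ordinal for which it is $\DCR_\gamma$ or, in the case of two relations, $\DC_\gamma$. Exchanging $\to$ and $\hor$ does not affect whether a labelling is decreasing.

\begin{remark}
The definitions in~\cite{vO94a,EKO20} allow any well-founded partial order of labels, and several labels on one step. They give the same classes. Replace each label by its rank, and keep only the least label of each step. The result is decreasing, because an $(\alpha,\beta)$-decreasing reduction remains so when its labels are lowered. Here well-founded means that every non-empty subset has a minimal element, so this does not use choice.
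\end{remark}

We rely on three known results.

\begin{theorem}[Van Oostrom~\cite{vO94a}]\label{thm:sound}
Every $\DCR$ system is confluent, and in every $\DC$ system the two relations commute.
\end{theorem}

\begin{theorem}[Endrullis, Klop and Overbeek~\cite{EKO20}]\label{thm:eko}
\textup{(AC)} Every ARS with the cofinality property is $\DCR_2$.
\end{theorem}

\begin{theorem}[Endrullis, Ivanov and van Raamsdonk~\cite{EIR26}]\label{thm:eir}
\textup{(AC)} Every confluent ARS is $\DCR_3$.
\end{theorem}

\section{Two Labels and the Cofinality Property}\label{sec:two}

The literal converse of Theorem~\ref{thm:eko} is false. For instance, $(\omega_1,<)$ is $\DCR_1$ and has no cofinal reduction. The reason is that the cofinality property only concerns reachability, whereas labellings also depend on how reductions are divided into steps. We show that the converse holds once this dependence is removed.

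\begin{definition}[Refinement]
An ARS $\cB=(B,\to_\cB)$ is a \emph{refinement} of $\cA=(A,\to_\cA)$ if $A$ is a cofinal subset of $\cB$, and $\steps_\cB$ agrees with $\steps_\cA$ on $A$.
\end{definition}

Every refinement of a connected confluent ARS is again connected and confluent.

\begin{theorem}\label{thm:converse}
\textup{(AC)} A connected confluent ARS $\cA$ has the cofinality property if and only if all its refinements are $\DCR_2$. If it does not have this property, then it has a refinement of the same cardinality that needs exactly three labels.
\end{theorem}

\begin{proof}
A cofinal reduction of $\cA$ gives a cofinal reduction of each refinement. So the `only if' part follows from Lemma~\ref{lem:cofinal} and Theorem~\ref{thm:eko}.

Suppose that $\cA$ lacks the cofinality property. By Lemma~\ref{lem:cofinal} it has no countable cofinal set. The reducts of any object form a cofinal set, so there are uncountably many of them. Let $\cB$ have three disjoint kinds of objects: the elements $p\in A$, the two-element sets $F\subseteq A$, and the pairs $(F,q)$ with $q\in F$. Its steps are
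\[
  p\to F\quad\text{if $p\steps_\cA q$ for both $q\in F$},
  \qquad\qquad
  F\to(F,q)\to q\quad\text{for $q\in F$}.
\]
This is a refinement of $\cA$ of cardinality $|A|$. It is $\DCR_3$ by Theorem~\ref{thm:eir}. Assume that it has a decreasing labelling with labels $0$ and $1$.

\emph{No object has two outgoing $0$-steps.} By~\ref{D2}, such a peak would be joined with at most one step on each side. This is impossible for two distinct sets $F,F'$, and also for two distinct pairs $(F,q),(F,r)$.

For later use, consider a peak $b\leftarrow_0 a\to_1 c$. In its valley, the reduction from $c$ has only $0$-steps. The reduction from $b$ has only $0$-steps, except possibly for its first step.

\emph{No $p\in A$ has an outgoing $0$-step.} Suppose that $p\to_0F_0$. Let $C$ be the set of objects reachable by $0$-steps from $F_0$ or from one of its two successors. By the first claim, $C$ is countable. For each $d\in C$ pick a reduct $h(d)\in A$. Given $a\in A$, take a set $F\ne F_0$ of two common reducts of $a$ and $p$. Then $p\to_1F$, so $F\steps d$ for some $d\in C$. Every object of $A$ reachable from $F$ is a reduct of $a$, and hence $a\steps_\cA h(d)$. So $h[C]$ is a countable cofinal set of $\cA$, a contradiction.

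\emph{No set $F=\{q,r\}$ has an outgoing $0$-step.} Otherwise we have a peak $(F,q)\leftarrow_0F\to_1(F,r)$. As $q$ and $r$ have no outgoing $0$-steps, the two sides of its valley stay within the disjoint sets $\{(F,q),q\}$ and $\{(F,r),r\}$. This is impossible.

Finally, take $p\in A$ and disjoint two-element sets $F,F'$ of reducts of $p$. Then $F\leftarrow_1p\to_1F'$, and by~\ref{D2} each side of the valley has at most one $1$-step. Leaving $F$ takes one $1$-step, and leaving an element of $F$ takes another. So the side starting at $F$ ends in $F$, in some $(F,q)$, or in some $q\in F$. The same holds for $F'$, and therefore the two sides do not meet.
\end{proof}

\section{Decreasing Diagrams for Confluence without Choice}\label{sec:choice}

The labellings behind Theorems~\ref{thm:eko} and~\ref{thm:eir} single out one outgoing step at many objects. We show that a labelling can be forced to do so, and that these selections add up to a well-ordering.

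The idea is as follows. In our systems, a step writes an element of a set $X$ into a register, which is erased a prescribed number of steps later. Two steps that write different elements can only be joined after the erasure. If they carry the same label, this imposes inequalities on the labels of the intermediate steps. A labelling can avoid the inequalities only by preferring one element of $X$ to all others. We remove the preferred elements by transfinite recursion, as in Zermelo's proof of the well-ordering theorem. If $X$ cannot be well-ordered, we end up with a system in which nothing is preferred.

Up to and including Proposition~\ref{prop:transfer}, \emph{we fix a set $X$ that cannot be well-ordered}.

\begin{definition}[Profile]
Let $1\le N\le\omega$. A \emph{profile} of length $N$ is a function $m:N\to N$ with $m(i)\ge i$ for all $i<N$. A function $\ell$ from $N$ to the ordinals is \emph{admissible} for $m$ if, for every $i<N$,
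\begin{equation}\label{eq:adm}
  \ell(j)\le\ell(i)\ \text{ for all $j$ with $i<j\le m(i)$, with equality for at most one such $j$.}
\end{equation}
\end{definition}

\begin{definition}[The system $\cB_m$]
Let $m$ be a profile of length $N$. For a natural number $i\le N$, let
\[
  R_i=\{\,j\mid j<i\le m(j)\,\}
\]
be the set of \emph{registers} at level $i$. Note that $R_{i+1}\subseteq R_i\cup\{i\}$. A \emph{state of level $i$} is a pair $(i,v)$ with $v:R_i\to X$. Let $K$ be the set of all states. For a state $k=(i,v)$ with $i<N$ and for $x\in X$, put
\[
  k\cdot x=\big(i+1,\;(v\cup\{(i,x)\})|_{R_{i+1}}\big)\;.
\]
A \emph{supply} is a function $U:K\to\mathcal{P}(X)$ such that $X\setminus U(k)$ can be well-ordered for every $k\in K$. It determines an ARS $\cG_U$ on $K$, with the steps
\[
  k\to k\cdot x\qquad\text{for $k$ of level $<N$ and $x\in U(k)$.}
\]
The ARS $\cB_m$ is the disjoint union of the $\cG_U$ over all supplies $U$. If $N$ is finite, then $R_N=\varnothing$, so each $\cG_U$ has exactly one state of level $N$. In that case we identify all these states.
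\end{definition}

For example, if $m(i)=i+2$, then a state stores the last two elements written, and $\cG_U$ is a subgraph of a layered de Bruijn graph. In all cases, a reduction of $\cB_m$ that starts in $\cG_U$ stays in $\cG_U$.

\begin{lemma}\label{lem:basic}
Let $m$ be a profile of length $N$, and let $U$ be a supply.
\begin{enumerate}
  \item Any two states have a common reduct in $\cG_U$. Hence $\cB_m$ is confluent.
  \item Let $k$ have level $i<N$ with $m(i)>i$, and let $x,y\in U(k)$ be distinct. Then $k\cdot x$ and $k\cdot y$ have a common reduct of level $m(i)+1$ in $\cG_U$, and none of lower level.
  \item If $N$ is finite, then $\cB_m$ is connected and terminating, and has the cofinality property.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of two well-orderable sets is well-orderable. So $U(k)\cap U(k')\ne\varnothing$ for all states $k,k'$. Thus every state of level $<N$ has a step, and two states of the same level $<N$ can make steps that write the same element.

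For (i), first reduce the two states to the same level $n$. Then let them write the same elements until all registers in $R_n$ have been erased. The resulting states are equal.

For (ii), the two states differ exactly in register $i$. This register keeps its value up to level $m(i)$, so there is no common reduct up to that level. Writing the same elements on both sides gives a common reduct of level $m(i)+1$.

For (iii), every step raises the level, and every object reduces to the state of level $N$.
\end{proof}

Fix a labelling of $\cB_m$. Let $k$ be a state of level $i<N$ with $m(i)>i$, so that different $x\in U(k)$ give different steps. We say that $x\in U(k)$ is \emph{preferred at $k$ in $\cG_U$} if the label of $k\to k\cdot x$ is strictly smaller than the labels of all other steps from $k$ in $\cG_U$. At each state, at most one element is preferred.

\begin{lemma}\label{lem:preferred}
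For every labelling of $\cB_m$ there is a supply $U$ such that no element is preferred at any state in $\cG_U$.
\end{lemma}

\begin{proof}
We define supplies $U_\xi$ by recursion on the ordinal $\xi$. Let $U_0(k)=X$. Obtain $U_{\xi+1}(k)$ from $U_\xi(k)$ by removing the element preferred at $k$ in $\cG_{U_\xi}$, if there is one. At limits take pointwise intersections.

For fixed $k$, at most one element is removed at each stage. Sending an element to the stage of its removal therefore maps $X\setminus U_\xi(k)$ injectively into $\xi$. So each $U_\xi$ is a supply, and the recursion is well defined.

The sequence is pointwise decreasing. If $U_{\xi+1}\ne U_\xi$ for all $\xi$, then every ordinal would inject into the set $\mathcal{P}(X)^K$, contrary to Hartogs' theorem. Hence $U_{\xi+1}=U_\xi$ for some $\xi$, and this supply is as required.
\end{proof}

\begin{proposition}\label{prop:transfer}
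The ARS $\cB_m$ is $\DCR_\alpha$ if and only if $m$ has an admissible function with all values below $\alpha$.
\end{proposition}

\begin{proof}
Let $\ell$ be admissible, and give every step from level $i$ the label $\ell(i)$. Consider a peak of two different steps from level $i$. Then $m(i)>i$. By Lemma~\ref{lem:basic}(ii), the peak is joined by two reductions with the labels $\ell(i+1),\ldots,\ell(m(i))$. By~\eqref{eq:adm}, both are $(\ell(i),\ell(i))$-decreasing.

Conversely, take a decreasing labelling with labels below $\alpha$, and let $U$ be as in Lemma~\ref{lem:preferred}. Define $\ell(i)$ as the least label of a step from level $i$ in $\cG_U$. We check~\eqref{eq:adm} for $i$, and may assume that $m(i)>i$.

Take a step $k\to k\cdot x$ from level $i$ with label $\ell(i)$. Since $x$ is not preferred and $\ell(i)$ is minimal, there is a second step $k\to k\cdot y$ with label $\ell(i)$. Consider one side of a decreasing valley for this peak. By Lemma~\ref{lem:basic}(ii), it contains a step from each level $j$ with $i<j\le m(i)$. Let $\lambda_j$ be the label of that step. By~\ref{D2} we have $\lambda_j\le\ell(i)$, with equality for at most one $j$. As $\ell(j)\le\lambda_j$, condition~\eqref{eq:adm} follows.
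\end{proof}

It remains to choose suitable profiles. As in the lower bounds for commutation in~\cite{EKO20}, the labels grow because one side of a valley cannot contain two steps of maximal label.

\begin{theorem}\label{thm:noac}
Assume that AC fails.
\begin{enumerate}
  \item There is a confluent ARS that is not $\DCR$.
  \item For every $\alpha\le\omega\cdot2$ there is a confluent ARS that needs exactly $\alpha$ labels. For $\alpha\le\omega$ it can be taken connected and terminating, with the cofinality property.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a set $X$ that cannot be well-ordered. We apply Lemma~\ref{lem:basic} and Proposition~\ref{prop:transfer}.

(i) Let $N=\omega$ and $m(i)=i+2$. An admissible function would satisfy $\ell(i)\ge\ell(i+1)\ge\ell(i+2)$, with the three values not all equal. Then $\ell(0)>\ell(2)>\ell(4)>\cdots$, which is impossible.

(ii) Call an interval $[p,r]$ a \emph{block} if $m(i)=r$ for $p\le i<r$. Condition~\eqref{eq:adm} holds for all $i$ with $p\le i<r$ exactly if $\ell$ is non-increasing on $[p,r]$ and takes no value three times there. Consequently
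\begin{equation}\label{eq:block}
  \ell(i)\;\ge\;\ell(r)+\lfloor (r-i)/2\rfloor\qquad(p\le i\le r)\;,
\end{equation}
and these conditions are met if equality holds throughout~\eqref{eq:block}.

For $\alpha=0$, take one object and no steps. For $\alpha=n$ with $1\le n<\omega$, let $N=2n-1$ and let $m$ be constantly $N-1$. Then $[0,N-1]$ is a block, so $\cB_m$ needs exactly $n$ labels.

For $\alpha=\omega+k+1$ with $k\in\nat$, let $N=\omega$, $r_0=2k$ and $r_{n+1}=r_n+2n+2$. Define
\[
  m(i)=\begin{cases}
    r_0 & \text{if } i<r_0,\\
    r_{n+1} & \text{if } i=r_n,\\
    r_{n+1}-1 & \text{if } r_n<i<r_{n+1}.
  \end{cases}
\]
The intervals $[0,r_0]$ and $[r_n+1,r_{n+1}-1]$ are blocks. So an admissible $\ell$ satisfies $\ell(r_0)\ge\ell(r_n)\ge\ell(r_n+1)\ge n$ for all $n$. Hence $\ell(r_0)\ge\omega$ and $\ell(0)\ge\omega+k$. Conversely, put $\ell(r_n)=\omega$ and $\ell(r_{n+1}-1)=0$ for all $n$, and fill in the blocks with equality in~\eqref{eq:block}. This function is admissible and has maximum $\omega+k$.

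For $\alpha=\omega$ and $\alpha=\omega\cdot2$, take the disjoint union of the systems just constructed for the successor ordinals below $\alpha$. For $\alpha=\omega$, also identify their normal forms. A decreasing labelling of the union restricts to one of each part. Conversely, the explicit labellings of the parts combine to a decreasing labelling of the union with labels below $\alpha$.
\end{proof}

\begin{theorem}\label{thm:ac}
The following are equivalent in ZF:
\begin{enumerate}
  \item the Axiom of Choice;
  \item every ARS with the cofinality property is $\DCR_2$;
  \item every confluent ARS is $\DCR_3$;
  \item every confluent ARS is $\DCR$;
  \item for some $n\in\nat$, every connected, terminating, confluent ARS is $\DCR_n$;
  \item $\DCR_\alpha=\DCR_{\alpha+1}$ for some $\alpha<\omega\cdot2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume AC. Then (ii) and (iii) are Theorems~\ref{thm:eko} and~\ref{thm:eir}. Statement (iii) implies (iv) and (v), and together with Theorem~\ref{thm:sound} it gives $\DCR_3=\DCR_4$. If AC fails, then Theorem~\ref{thm:noac} refutes each of (ii)--(vi).
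\end{proof}

In particular, if ZF is consistent, then Problem~56 is independent of ZF. We can also say exactly what is left of the two-label theorem for connected systems. The upper bound below uses the classical labelling by distance to a cofinal reduction~\cite[Proposition~14.2.30]{Ter03}; we include the argument to show that it needs no choice.

\begin{corollary}\label{cor:optimal}
The least $\theta$ such that every connected ARS with the cofinality property is $\DCR_\theta$ equals $2$ if AC holds, and equals $\omega$ if AC fails.
\end{corollary}

\begin{proof}
The ARS with the steps $a\to b\to c\to e$ and $a\to d\to e$ is not $\DCR_1$. By Theorems~\ref{thm:eko} and~\ref{thm:noac}, it remains to prove in ZF that $\omega$ labels suffice.

Let $M$ be a cofinal reduction. We may assume that $M$ has no repetitions. Indeed, if $M$ is finite or visits some object infinitely often, then a single object is cofinal. Otherwise we always continue from the last occurrence of the current object.

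Let $\delta(b)$ be the least length of a reduction from $b$ to an object on $M$. Label the steps of $M$ with $0$, and every other step $a\to b$ with $\delta(b)+1$. In a peak $b\leftarrow a\to c$ with $b\ne c$, at most one step belongs to $M$. So the larger of its two labels exceeds both $\delta(b)$ and $\delta(c)$. Shortest reductions from $b$ and $c$ to $M$ have labels at most $\delta(b)$ and $\delta(c)$, and their ends are joined by $0$-steps along $M$. Thus the peak is joined by two tails.
\end{proof}

\section{Decreasing Diagrams for Commutation above \boldmath$\omega$}\label{sec:commutation}

We construct, for every ordinal $\alpha\ge1$, a system $\cS_\alpha$ that needs exactly $\alpha$ labels. Choice is used in this section only to count objects.

The difficulty lies in passing a limit. We want a fixed finite set of steps whose largest label exceeds infinitely many given labels. It is natural to put one $\hor$-step into peaks with many $\to$-steps, such that the valleys of these peaks contain ever larger labels. But a labelling may give each $\to$-step a label that is large enough for its own valley, and leave the $\hor$-step small. We prevent this by arranging the $\to$-steps in pairs that bound each other (Lemma~\ref{lem:key}).

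\begin{definition}[Hardness]
In a system $(A,\to,\hor)$, a pair $(p,q)$ is \emph{joinable} if $p\to^*w$ and $q\hor^*w$ for some $w$. For a given labelling, the pair is \emph{$\gamma$-hard} if it is joinable and, in every such valley, the reduction $p\to^*w$ has a step with label $\ge\gamma$.

A \emph{pointed system} is a system with two distinguished objects $s_0,s_1$, not necessarily distinct. It has property $H(\alpha)$ if, for every decreasing labelling and every $\gamma<\alpha$, some pair $(s_j,q)$ with $j\in\{0,1\}$ is $\gamma$-hard.
\end{definition}

A system with property $H(\alpha)$ is not $\DC_\gamma$ for any $\gamma<\alpha$.

\begin{definition}[Extension]\label{def:extension}
Let $\cS=(A,\to,\hor,s_0,s_1)$ be a pointed system. Let $Q$ be the set of all $(j,q)\in\{0,1\}\times A$ such that $(s_j,q)$ is joinable. The system $\cS^\circ$ extends $\cS$ with fresh objects
\[
  t,\quad a_0,a_1,a_2,\quad b_0,b_1,b_2,\qquad\text{and}\qquad c_\pi,\,d_\pi,\,z_\pi\quad(\pi\in Q)\;,
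\]
and with the following steps; see Figure~\ref{fig:extension}.
\begin{align*}
  &t\hor a_j\hor b_j\to s_j\,,\qquad b_2\to a_j && \text{for } j\in\{0,1\},\\
  &a_2\hor b_2\,,\qquad u\to a_2 && \text{for } u\in A,\\
  &a_j\to c_\pi\to z_\pi\,,\qquad c_\pi\hor q && \text{for } \pi=(j,q)\in Q,\\
  &a_2\to d_\pi\to z_\pi\,,\qquad d_\pi\hor b_2 && \text{for } \pi\in Q.
\end{align*}
The pointed system $\cS^+$ is obtained from $\cS^\circ$ by exchanging $\to$ and $\hor$, and taking $t$ and $a_2$ as the distinguished objects.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  sq/.style={->,decorate,decoration={snake,amplitude=.4mm,segment length=2mm,post length=1.5mm}}]
  \draw[rounded corners,fill=black!8,thin] (1.1,-2.4) rectangle (4.1,-1.2);
  \node at (2.5,-2.05) {$\cS$};
  \node (t) at (0,1.3) {$t$};
  \node (a) at (0,0) {$a_j$};
  \node (c) at (3.4,0) {$c_\pi$};
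  \node (z) at (6.6,-1.8) {$z_\pi$};
  \node (b) at (0,-1.7) {$b_j$};
  \node (s) at (1.6,-1.7) {$s_j$};
  \node (q) at (3.4,-1.7) {$q$};
  \node (aa) at (1.6,-3.5) {$a_2$};
  \node (d) at (4.6,-3.5) {$d_\pi$};
  \node (bb) at (1.6,-5) {$b_2$};
  \draw[sq] (t) -- (a);
  \draw[sq] (a) -- (b);   \node at (0.3,-0.8) {$e$};
  \draw[sq] (c) -- (q);   \node at (3.7,-0.7) {$h$};
  \draw[sq] (aa) -- (bb); \node at (1.25,-4.2) {$e'$};
  \draw[sq] (d) -- (bb);  \node at (3.4,-4.55) {$h'$};
  \draw[->] (a) -- node[above] {$f$} (c);
  \draw[->] (c) -- node[above] {$g$} (z);
  \draw[->] (aa) -- node[above] {$f'$} (d);
  \draw[->] (d) -- node[below right] {$g'$} (z);
  \draw[->] (b) -- (s);
  \draw[->] (1.6,-2.4) -- (aa);
  \draw[->] (bb) .. controls (-2,-5) and (-2,0) .. (a);
\end{tikzpicture}
\caption{The part of $\cS^\circ$ belonging to one $\pi=(j,q)\in Q$. Every object of $\cS$ has a $\to$-step to $a_2$. The letters on the steps name the labels in Lemma~\ref{lem:key}.}
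\label{fig:extension}
\end{figure}

\begin{lemma}\label{lem:cones}
The following hold in $\cS^\circ$.
\begin{enumerate}
  \item A $\hor$-reduction that starts in $A$ stays in $A$.
  \item A $\to$-reduction that starts in $A$ either stays in $A$, or leaves $A$ for good and continues along some $a_2\to d_\pi\to z_\pi$. For $j\in\{0,1\}$, the only step from $b_j$ is $b_j\to s_j$.
  \item A $\to$-reduction from $b_2$ runs along some $b_2\to a_j\to c_\pi\to z_\pi$.
  \item Every decreasing labelling of $\cS^\circ$ restricts to a decreasing labelling of $\cS$.
  \item If $\to$ and $\hor$ are each terminating in $\cS$, then the same holds in $\cS^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i)--(iii) are read off from the definition. For (iv), a valley for a peak of $\cS$ ends in $A$ by (i), and so lies entirely in $\cS$ by (i) and (ii). For (v), a reduction of either kind uses at most four new steps.
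\end{proof}

We first show that the extension costs at most one label.

\begin{lemma}\label{lem:upper}
Let $\alpha\ge1$, and take a decreasing labelling of $\cS$ with labels below $\alpha$. Give the new $\to$-steps the label $0$ and the new $\hor$-steps the label $\alpha$. The result is a decreasing labelling of $\cS^\circ$, and hence of $\cS^+$.
\end{lemma}

\begin{proof}
The peaks of $\cS$ keep their valleys. The table lists all new peaks. In it, $u\hor_\beta u'$ is a step of $\cS$, $\pi=(j,q)\in Q$, and $w$ is the end of a valley for $(s_j,q)$ in $\cS$.
\[
\begin{array}{lll}
  \toprule
  \text{peak} & \text{$\to$-side} & \text{$\hor$-side}\\
  \midrule
  u'\hori_\beta u\to_0a_2 & u'\to_0a_2 & \text{empty}\\
  b_j\hori_\alpha a_j\to_0c_\pi & b_j\to_0s_j\to^*_{<\alpha}w & c_\pi\hor_\alpha q\hor^*_{<\alpha}w\\
  b_2\hori_\alpha a_2\to_0d_\pi & \text{empty} & d_\pi\hor_\alpha b_2\\
  q\hori_\alpha c_\pi\to_0z_\pi & q\to_0a_2\to_0d_\pi\to_0z_\pi & \text{empty}\\
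  b_2\hori_\alpha d_\pi\to_0z_\pi & b_2\to_0a_j\to_0c_\pi\to_0z_\pi & \text{empty}\\
  \bottomrule
\end{array}
\]
In the first row, the single step is a middle. In the other rows, the $\to$-side is a head, and the $\hor$-side is empty or consists of a middle and a tail.
\end{proof}

The next lemma is the core of the lower bound.

\begin{lemma}\label{lem:key}
Take a decreasing labelling of $\cS^\circ$, and let $\pi=(j,q)\in Q$. Let $e,f,g,h$ be the labels of
\[
  a_j\hor b_j\,,\qquad a_j\to c_\pi\,,\qquad c_\pi\to z_\pi\,,\qquad c_\pi\hor q\,,
\]
and let $e',f',g',h'$ be the labels of
\[
  a_2\hor b_2\,,\qquad a_2\to d_\pi\,,\qquad d_\pi\to z_\pi\,,\qquad d_\pi\hor b_2\,.
\]
Then $\max(f,f')<\max(e,e')$.
\end{lemma}

\begin{proof}
Consider the peak $b_j\hori a_j\to c_\pi$. By Lemma~\ref{lem:cones}(ii), there is no $\to$-reduction from $b_j$ to $c_\pi$. So the $\hor$-side of the valley is non-empty, and begins with the step $c_\pi\hor q$. The same argument applies to the peak $b_2\hori a_2\to d_\pi$, by Lemma~\ref{lem:cones}(iii). Hence~\ref{D2} gives
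\begin{equation}\label{eq:h}
  h\le\max(e,f)\qquad\text{and}\qquad h'\le\max(e',f')\;.
\end{equation}

Since $z_\pi$ has no outgoing steps, the valleys of the peaks at $c_\pi$ and $d_\pi$ end in $z_\pi$. Their $\to$-sides start in $q$ and in $b_2$, respectively. By Lemma~\ref{lem:cones}(ii) and (iii), we obtain:
\begin{enumerate}[label=(\alph*)]
  \item an $(h,g)$-decreasing reduction whose last two labels are $f',g'$;
  \item an $(h',g')$-decreasing reduction whose last two labels are $f,g$.
\end{enumerate}

Suppose that $\max(f,f')\ge\max(e,e')$. The statements~\eqref{eq:h}, (a) and (b) are together symmetric under exchanging primed and unprimed letters, so we may assume that $f\ge f'$. Then~\eqref{eq:h} gives $h\le f$ and $h'\le f$.

Consider reduction (b). As $f\ge h'$, we have $f\le g'$ by~\ref{D1}. Moreover, the step labelled $f$ is not in the head. So the following step is in the tail, and $g<\max(h',g')=g'$.

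Now apply~\ref{D1} to the last step of reduction (a). It gives $g'<h$ or $g'\le g$. The first contradicts $h\le f\le g'$, and the second contradicts $g<g'$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\cS$ has property $H(\alpha)$, then $\cS^+$ has property $H(\alpha+1)$.
\end{lemma}

\begin{proof}
Take a decreasing labelling of $\cS^+$. We regard it as one of $\cS^\circ$, and use the arrows of $\cS^\circ$ throughout. For $k\in\{0,1,2\}$, let $e_k$ be the label of $a_k\hor b_k$.

Let $\gamma<\alpha$. By Lemma~\ref{lem:cones}(iv), there is $\pi=(j,q)\in Q$ such that $(s_j,q)$ is $\gamma$-hard in $\cS$. Let $f$ be the label of $a_j\to c_\pi$. By Lemma~\ref{lem:cones}(i) and (ii), a decreasing valley for $b_j\hori a_j\to c_\pi$ consists of reductions
\[
  b_j\to s_j\to^*w\qquad\text{and}\qquad c_\pi\hor q\hor^*w\;,
\]
where all steps after the first lie in $\cS$. So the $\to$-side has a label $\ge\gamma$. By~\ref{D1} we get $\gamma<e_j$ or $\gamma\le f$. In both cases $\gamma<\max(e_j,e_2)$, using Lemma~\ref{lem:key} in the second.

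Thus $\max(e_0,e_1,e_2)$ exceeds every $\gamma<\alpha$, and so $e_k\ge\alpha$ for some $k$.

Suppose that $k\in\{0,1\}$. The $\hor$-reducts of $t$ are $t,a_0,a_1,b_0,b_1$, and among these only $b_k$ is a $\to$-reduct of $b_k$. The only $\hor$-reduction from $t$ to $b_k$ uses the step labelled $e_k$. After the exchange of the two relations, this says that $(t,b_k)$ is $\alpha$-hard in $\cS^+$.

Suppose that $k=2$. The $\hor$-reducts of $a_2$ are $a_2$ and $b_2$, and $a_2$ is not a $\to$-reduct of $b_2$. So $(a_2,b_2)$ is $\alpha$-hard in $\cS^+$.

An $\alpha$-hard pair is $\gamma$-hard for every $\gamma\le\alpha$, which proves $H(\alpha+1)$.
\end{proof}

\begin{definition}
We define pointed systems $\cS_\alpha$ for $\alpha\ge1$ by recursion.
\begin{enumerate}
  \item $\cS_1$ has two objects $s,s'$ and the single step $s\to s'$, with $s_0=s_1=s$.
  \item $\cS_{\alpha+1}=(\cS_\alpha)^+$.
  \item For a limit $\lambda$, take the disjoint union of the $\cS_\beta$ with $1\le\beta<\lambda$, and write $s_0^\beta,s_1^\beta$ for their distinguished objects. The system $\cS_\lambda$ is obtained by adding fresh distinguished objects $s_0,s_1$, with the steps $s_j\to s_j^\beta$ for all $j$ and $\beta$.
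\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dc}
For every ordinal $\alpha\ge1$, the system $\cS_\alpha$ is $\DC$ and needs exactly $\alpha$ labels. Each of its two relations is terminating. It is finite for finite $\alpha$, and \textup{(AC)} has cardinality $|\alpha|$ for infinite $\alpha$.
\end{theorem}

\begin{proof}
By recursion we define a decreasing labelling of $\cS_\alpha$ with labels below $\alpha$, and prove $H(\alpha)$ and termination.

In $\cS_1$ there are no peaks, and we label the step with $0$. The pair $(s,s')$ is $0$-hard for every labelling. The successor case is given by Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:cones}(v).

Let $\lambda$ be a limit. The new steps of $\cS_\lambda$ create no peaks and preserve termination. We label them with $0$, and keep the labellings of the parts. To prove $H(\lambda)$, take any decreasing labelling of $\cS_\lambda$ and $\gamma<\lambda$, and put $\beta=\gamma+1$. No step leaves $\cS_\beta$, so the labelling is decreasing on $\cS_\beta$. Hence some pair $(s_j^\beta,q)$ is $\gamma$-hard in $\cS_\beta$. The pair $(s_j,q)$ is joinable in $\cS_\lambda$. Each of its valleys ends in $\cS_\beta$, and so consists of the step $s_j\to s_j^\beta$ and a valley for $(s_j^\beta,q)$. Thus $(s_j,q)$ is $\gamma$-hard.

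Finally, the extension strictly enlarges a finite system and keeps it finite, and it preserves infinite cardinalities. The claims on size follow by induction, since $\cS_\lambda$ consists of two objects and $|\lambda|$ non-empty parts of size at most $|\lambda|$.
\end{proof}

\begin{corollary}\label{cor:dc}
\leavevmode
\begin{enumerate}
  \item $\DC_\alpha\subsetneq\DC_\beta$ for all ordinals $\alpha<\beta$, and $\bigcup_{\alpha<\lambda}\DC_\alpha\subsetneq\DC_\lambda$ for every limit $\lambda$.
  \item \textup{(AC)} Let $\kappa$ be an infinite cardinal. There is a $\DC$ system with at most $\kappa$ objects that needs exactly $\alpha$ labels if and only if $\alpha<\kappa^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) and the `if' part of (ii) follow from Theorem~\ref{thm:dc}, with a system without steps for $\alpha=0$. A system with at most $\kappa$ objects has at most $\kappa$ steps. So the labels occurring in a decreasing labelling have some order type $\tau<\kappa^+$. Replacing each label by its position in this order shows that the system is $\DC_\tau$.
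\end{proof}

Item (i) settles both open problems on commutation in~\cite[Section~6]{EKO20}. The first asks which inclusions above $\omega$ are strict. The second asks whether a strict inclusion forces all inclusions below it to be strict.

\section{Conclusion}

We set out to find what makes the label hierarchies collapse. For confluence with choice, the cofinality property is exactly the condition under which two labels suffice for all refinements. Choice itself is exactly the condition under which the collapse theorems hold. For commutation there is no collapse, apart from the one forced by the cardinality of the system. The table summarises the situation; the first three entries in the middle column are due to~\cite{EKO20,Iva25,EIR26}.

\begin{center}
\begin{tabular}{@{}lll@{}}
  \toprule
  & AC holds & AC fails\\
  \midrule
  connected, cofinality property & $2$ labels, optimal & $\omega$ labels, optimal\\
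  confluent & $3$ labels, optimal & not always $\DCR$\\
  hierarchy $\DCR_\alpha$ & collapses at $3$ & strict at least up to $\omega\cdot2$\\
  hierarchy $\DC_\alpha$ & strict at all ordinals & strict at all ordinals\\
  \bottomrule
\end{tabular}
\end{center}

Our results without choice leave two gaps. We have not been able to continue Theorem~\ref{thm:noac}(ii) through all ordinals.

\begin{open}
Does the failure of AC imply $\DCR_\alpha\subsetneq\DCR_{\alpha+1}$ for every ordinal $\alpha$?
\end{open}

Furthermore, statements (ii) and (iii) of Theorem~\ref{thm:ac} remain equivalent to AC when restricted to connected systems, by Theorem~\ref{thm:noac}(ii). Our counterexample to statement (iv), however, is not connected.

\begin{open}
If every connected confluent ARS is $\DCR$, does AC follow?
\end{open}

\end{document}
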